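\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ti}{\tilde}
\newcommand{\ov}{\overline}
\newcommand{\id}{\mathrm{Id}}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inte}{int}

\title{The Converse of the Recurrent Compact Criterion for Conformal Cantor Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
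\maketitle

\begin{small}
ABSTRACT. Araújo and Moreira proved that a relative position of two conformal Cantor sets has stable intersections if it lies in a recurrent compact set. We determine exactly what this criterion detects: a position lies in a recurrent compact set if and only if the intersection survives all small quasiconformal deformations. We then show that the converse fails for smooth perturbations, by constructing two piecewise affine Cantor sets that intersect stably and have no recurrent compact set at all. Finally we prove that Buzzard's example satisfies the criterion for gaps of size up to $1/3$, and that it cannot do so for gaps of size $1/2$ or more.
\end{small}

\section{Introduction}

Persistent homoclinic tangencies are usually produced from two Cantor sets whose intersection cannot be undone by a small perturbation. On the real line, Newhouse \cite{N} obtained such pairs from the gap lemma. Moreira \cite{M1} introduced the general notion of stable intersection. Moreira and Yoccoz \cite{MY} gave a sufficient condition for it in terms of renormalization, the \emph{recurrent compact criterion}, and used it in their solution of a conjecture of Palis.

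In the complex plane, Buzzard \cite{Bu} intersected two very thick Cantor sets to obtain a Newhouse region in $Aut(\C^2)$. Gap lemmas beyond the line were later proved by Biebler \cite{Bi} and Yavicoli \cite{Y}, among others. Araújo and Moreira \cite{AM} showed that horseshoes in $\C^2$ give rise to \emph{conformal} Cantor sets, and extended the criterion to this class: every relative configuration in a recurrent compact set has stable intersections \cite[Theorem B]{AM}. With Zamudio Espinosa \cite{AMZ}, they found recurrent compact sets for an open and dense set of pairs whose dimensions add up to more than two. Nassiri and Zareh Bidaki \cite{NZ} extended the criterion to bunched Cantor sets in all dimensions.

All these conditions are sufficient ones. This paper is about the converse. The second section recalls the definitions. In the third we show that recurrence is \emph{equivalent} to a stronger kind of stability. We say that compact sets $E,E'\subset\C$ have \emph{quasiconformally stable intersection} if there is $\delta>0$ such that $\varphi(E)\cap\varphi'(E')\ne\emptyset$ whenever $\varphi,\varphi'$ are $(1+\delta)$-quasiconformal homeomorphisms of $\C$ that move the points of $E$ and $E'$, respectively, by at most $\delta$.

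\begin{thmA}
Let $K$ and $K'$ be conformal Cantor sets.
\begin{enumerate}
\item A relative affine configuration of limit geometries belongs to a recurrent compact set if and only if the two sets it determines have quasiconformally stable intersection. If it belongs to none, then for every $\e>0$ the second set is moved off the first by a $C^\infty$, $(1+\e)$-quasiconformal diffeomorphism which is $\e$-close to the identity and complex affine near each point of that set.
\item Let $h,h'$ be $C^1$ configurations of pieces of $K,K'$ whose derivatives are conformal on the Cantor sets. The images of these pieces have quasiconformally stable intersection if and only if some limit of renormalizations of $(h,h')$ belongs to a recurrent compact set.
\end{enumerate}
\end{thmA}

One would like to replace quasiconformal stability by the usual notion, in which the defining maps are perturbed in the $C^{1+\alpha}$ topology. At the least, one could hope that a pair with a stable intersection has a recurrent compact set somewhere. The fourth section shows that even this is false.

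\begin{thmB}
There are conformal Cantor sets $K$ and $K'$, defined by maps that are complex affine on each piece, with the following properties.
\begin{enumerate}
\item $K$ and a translate of $K'$ have stable intersections. This holds for $C^{1+\alpha}$ perturbations of the Cantor sets, for every $\alpha>0$, together with $C^1$ perturbations of the configurations.
\item The pair $(K,K')$ has no non-empty recurrent compact set.
\end{enumerate}
\end{thmB}

By Theorem A, this pair can be separated by almost conformal maps in every affine position. The example uses that the space $\C^*$ of relative scales has dimension two, and we do not settle the corresponding question on the line.

The last section returns to Buzzard's Cantor set. It has nine branches of ratio $r=c_1/3$, where $1-\delta<c_1<(3-3\delta)/(3-\delta)$ and $\delta$ is the space between the pieces. Theorem C of \cite{AM} gives a recurrent compact set for small $\delta$, and the estimate in its first version is $\delta<7\cdot10^{-8}$.

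\begin{thmC}
Let $K$ be Buzzard's Cantor set. If $r>1/4$, then $(K,K)$ has a recurrent compact set containing $[\id,\id]$. If $r\le1/5$, it has no non-empty recurrent compact set. Thus the criterion applies for some admissible $c_1$ whenever $\delta<1/3$, and for none when $\delta\ge1/2$.
\end{thmC}

We have not been able to decide the range $1/5<r\le1/4$.

Some ideas below come from earlier work. The induction in Proposition \ref{direct} is that of \cite{MY,AM}, applied to maps that are close to similarities at every scale, in the spirit of Tukia and Väisälä \cite{TV}. Removing intersections by local perturbations at small scales is also the theme of Moreira's theorem on $C^1$ Cantor sets \cite{M2}. The loss of size caused by commensurable contraction ratios is the resonance studied in \cite{PS}.

\section{Conformal Cantor sets and their renormalizations.}

\subsection{Limit geometries.}
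We follow \cite{AM}. A conformal Cantor set $K$ is the maximal invariant set of an expanding $C^{1+\alpha}$ Markov map $g$. The map is defined near finitely many disjoint compact connected pieces $G(a)\subset\C$, the associated subshift is mixing, and at each point of $K$ the derivative $Dg$ is multiplication by a complex number.

An admissible word $a=(a_0,\dots,a_n)$ has size $|a|=n$. It determines an inverse branch $f_a$ of $g^n$ and a piece $K(a)=f_a(K\cap G(a_n))$. Words are concatenated by identifying the last letter of one with the first letter of the next. The compact space of admissible sequences $\theta=(\dots,\theta_{-1},\theta_0)$ is denoted by $\Sigma^-$. For each letter $a$ we fix a base point $c_a\in K(a)$. Objects attached to a second Cantor set $K'$ carry a prime.

We write $\Aff(\C)$ for the group of maps $z\mapsto sz+t$ with $s\neq0$, and measure distances in it by the larger difference of coefficients. The open disc of center $z$ and radius $r$ is $D(z,r)$. We use two facts from \cite[Section 3]{AM}, which are also collected in \cite[Section 2]{AMZ}.
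\begin{enumerate}
\item[(G1)] For each $\theta\in\Sigma^-$ there is a $C^1$ embedding $k^\theta$ of a neighbourhood of $G(\theta_0)$, the \emph{limit geometry}. It is the limit of the maps $f_{(\theta_{-n},\dots,\theta_0)}$, normalized by elements of $\Aff(\C)$ to have value $0$ and derivative $1$ at $c_{\theta_0}$. Its derivative is conformal on $K(\theta_0)$. In the $C^1$ topology it depends continuously on $\theta$. It also depends continuously on $g\in C^{1+\alpha}$, uniformly in $\theta$, if the base points keep their itineraries.
\item[(G2)] For each word $a$ starting with $\theta_0$ there is $F^\theta_a\in\Aff(\C)$ with $k^\theta\circ f_a=F^\theta_a\circ k^{\theta a}$.
\end{enumerate}
In particular $F^\theta_a$ is continuous in $\theta$, and $F^\theta_{ab}=F^\theta_a\circ F^{\theta a}_b$. Put
\[K^\theta=k^\theta(K(\theta_0)),\qquad K^\theta_a=F^\theta_a(K^{\theta a})\subset K^\theta .\]
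For $0<r<1$, let $W^\theta(r)$ be the set of words $a$ starting with $\theta_0$ such that $|DF^\theta_a|\le r$ and no proper prefix of $a$ has this property.

\begin{lemma}\label{cut}
We have $DF^\theta_a\to0$ uniformly as $|a|\to\infty$. There is $C_0\ge1$, which we take common to $K$ and $K'$, such that $0\in K^\theta$ and $1/C_0\le\diam K^\theta\le C_0$, and such that the pieces $K^\theta_a$ with $a\in W^\theta(r)$ partition $K^\theta$, are at least $r/C_0$ apart, and satisfy $r/C_0\le|DF^\theta_a|\le r$.
\end{lemma}

\begin{proof}
Compactness of $\Sigma^-$ gives the bounds on diameters. For words of size one, it also gives a lower bound $1/C_0$ for $|DF^\theta_a|$ and for the distance between different pieces. The $k^\theta$ are uniformly Lipschitz on $K(\theta_0)$, so $\diam K^\theta_a$, and with it $DF^\theta_a$, tends to zero. The longest common prefix $e$ of two words of $W^\theta(r)$ has $|DF^\theta_e|>r$, which gives the bound on distances.
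\end{proof}

\subsection{Configurations and recurrent compact sets.}
A \emph{configuration} of a piece is an embedding $h:G(a)\to\C$. A pair $(h,h')$ has \emph{stable intersections} if $\ti h(\ti K(a))\cap\ti h'(\ti K'(a'))\neq\emptyset$ for all conformal Cantor sets $\ti K,\ti K'$ and configurations $\ti h,\ti h'$ that are close enough to $K,K',h,h'$ in the $C^{1+\alpha}$ topology.

The space of \emph{relative affine configurations of limit geometries} is $\mathcal C=\Sigma^-\times\Sigma'^-\times\Aff(\C)$. A point $u=(\theta,\theta',B)$, with $B(z)=sz+t$, determines the two sets $K^\theta$ and $B(K'^{\theta'})$. The \emph{renormalization operators} are
\[T_{a,a'}u=\bigl(\theta a,\ \theta'a',\ (F^\theta_a)^{-1}\circ B\circ F'^{\theta'}_{a'}\bigr).\]
A compact set $\LL\subset\mathcal C$ is \emph{recurrent} if for each $u\in\LL$ there are words with $|a|+|a'|\ge1$ and $T_{a,a'}u\in\inte\LL$.

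\begin{lemma}\label{basic}
Let $\LL$ be a non-empty recurrent compact set.
\begin{enumerate}
\item Each $u\in\LL$ has an infinite sequence of successive renormalizations in $\inte\LL$. The corresponding pieces shrink to a common point of $K^\theta$ and $B(K'^{\theta'})$.
\item If all derivatives $DF^\theta_a$ and $DF'^{\theta'}_{a'}$ lie in $\lambda^\Z$, where $0<\lambda<1$, then $\inte\LL$ contains a point with $s\in\lambda^\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), iterate the definition. The size of one word tends to infinity. Since $(s,t)$ stays in a compact subset of $\C^*\times\C$, the diameters of both pieces and the distance between them tend to zero. For (2), renormalization preserves the class of $s$ in the torus $\C^*/\lambda^\Z$. So $\LL$ and $\inte\LL$ have the same image in this torus. The image is compact and open, hence is the whole torus.
\end{proof}

\section{A necessary and sufficient criterion for quasiconformal stability.}

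We first apply the criterion to a class of deformations that includes both smooth and quasiconformal ones. We then show how to separate the Cantor sets when it fails.

\subsection{Frames.}

\begin{definition}
Let $\varphi:K^\theta\to\C$ be continuous. An \emph{$\e$-frame} for $\varphi$ is a family of maps $S_a\in\Aff(\C)$, indexed by the words starting with $\theta_0$, such that
\[|S_a^{-1}\circ\varphi\circ F^\theta_a-\id|\le\e\quad\text{on }K^{\theta a}.\]
\end{definition}

\begin{lemma}\label{frame}
If $(S_a)$ is an $\e$-frame and $\e\le1/(4C_0)$, then $S_a^{-1}S_{ab}$ is within $C\e$ of $F^{\theta a}_b$, where $C$ depends only on $C_0$. Moreover $DS_a\to0$ as $|a|\to\infty$.
\end{lemma}

\begin{proof}
Put $J=S_a^{-1}S_{ab}$. On $K^{\theta ab}$, the map $S_a^{-1}\varphi F^\theta_{ab}$ is within $\e$ of $F_b^{\theta a}$ and within $\e|DJ|$ of $J$. This set contains $0$ and has diameter at least $1/C_0$, and $|DF_b^{\theta a}|\le C_0^2$. Evaluating at two points first bounds $|DJ|$ and then gives the estimate. The last claim follows from $|DS_a|\le2C_0\diam\varphi(K^\theta_a)$.
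\end{proof}

\begin{lemma}\label{sources}
Fix $\e>0$.
\begin{enumerate}
\item There is $\delta>0$ with the following property. For every $(1+\delta)$-quasiconformal homeomorphism $\varphi$ of $\C$ and every $F\in\Aff(\C)$, there is $S\in\Aff(\C)$ with $|S^{-1}\varphi F-\id|\le\e$ on $D(0,2C_0)$.
\item Let $h=B\circ k^\theta$ with $B\in\Aff(\C)$. Let $\ti K$ be conformal and $C^{1+\alpha}$-close to $K$, let $\pi:K\to\ti K$ be the conjugacy, and use the base points $\pi(c_a)$. Let $\ti h$ be $C^1$-close to $h$. If the perturbations are small enough, then $\varphi=\ti h\circ\pi\circ(k^\theta)^{-1}$ has the $\e$-frame
\[S_a(z)=\varphi(F^\theta_a(0))+DB\cdot D\ti F^\theta_a\cdot z .\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $S$ so that $S^{-1}\varphi F$ fixes $0$ and $1$. Maps normalized in this way converge locally uniformly to the identity as their dilatation tends to $1$, by the compactness theorem for quasiconformal maps \cite{Ah}.

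(2) Put $\Phi=\ti h\circ(\ti k^\theta)^{-1}$. By (G2),
\[\varphi\circ F^\theta_a=\Phi\circ\ti F^\theta_a\circ\bigl(\ti k^{\theta a}\circ\pi\circ(k^{\theta a})^{-1}\bigr).\]
The map in parentheses fixes $0$, and by (G1) it is close to the identity, uniformly in $a$. Also $\Phi-B$ is $C^1$-small on a fixed neighbourhood of $\ti K^\theta$, so its Lipschitz constant on $\ti K^\theta$ is small.
\end{proof}

\begin{proposition}\label{direct}
Let $\LL$ be a recurrent compact set. There is $\e>0$ with the following property. Suppose that $\varphi:K^\theta\to\C$ and $\varphi':K'^{\theta'}\to\C$ have $\e$-frames $(S_a)$ and $(S'_{a'})$, and that
\[u_{a,a'}=(\theta a,\theta'a',S_a^{-1}S'_{a'})\]
lies in $\LL$ for some $a,a'$. Then the images of $\varphi$ and $\varphi'$ intersect.
\end{proposition}

\begin{proof}
By compactness there are $\ell$ and $\eta>0$ such that each $u\in\LL$ has a non-trivial renormalization $T_{b,b'}u$, with $|b|,|b'|\le\ell$, which stays in $\LL$ when its affine coordinate is moved by at most $\eta$. By Lemma \ref{frame}, if $\e$ is small and $u=u_{a,a'}$, then $u_{ab,a'b'}\in\LL$. We repeat this indefinitely.

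One of $DS_a$, $DS'_{a'}$ tends to zero along the resulting sequence. Since $S_a^{-1}S'_{a'}$ stays in a compact subset of $\Aff(\C)$, both do, and so does $S_a(0)-S'_{a'}(0)$. The point $S_a(0)$ is within $\e|DS_a|$ of the image of $\varphi$, and similarly for $\varphi'$. So the two compact images are at distance zero.
\end{proof}

\subsection{Separating two Cantor sets.}

\begin{proposition}\label{sep}
Let $0<\kappa\le1/(2C_0)$. There is $C>0$ such that, for every small $\e>0$, there is a recurrent compact set $\LL$, possibly empty, with the following property.

Let $E=\bigcup_iS_i(K^{\theta_i})$ and $E'=\bigcup_jS'_j(K'^{\theta'_j})$ be finite unions, where $S_i,S'_j\in\Aff(\C)$. Suppose that, for some $\rho>0$, all $|DS_i|$ and $|DS'_j|$ lie in $[\kappa\rho,\rho]$ and different members of the same union are at least $\kappa\rho$ apart. If no $(\theta_i,\theta'_j,S_i^{-1}S'_j)$ lies in $\LL$, then there is a $C^\infty$, $(1+C\e)$-quasiconformal diffeomorphism $\varphi$ of $\C$ with $|\varphi-\id|\le C\e\rho$ and $E\cap\varphi(E')=\emptyset$.
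\end{proposition}

\begin{proof}
Rescale so that $\rho=1$, and put $\tau=\kappa/4$ and $\beta=\kappa/6$. Constants denoted by $C$ depend only on $\kappa$ and $C_0$.

A \emph{pair of level $n$} consists of sets $P=S(K^\theta)$ and $P'=S'(K'^{\theta'})$ with $|DS|,|DS'|\in[\kappa\tau^n,2\tau^n]$. Its configuration is $(\theta,\theta',S^{-1}S')$. Let $Z(P,P';r)$ be the open set of points at distance less than $r$ from both $P$ and $P'$. The pair is \emph{close} if $Z(P,P';3\beta\tau^n)\ne\emptyset$. The configuration of a close pair has $\kappa/2\le|s|\le2/\kappa$ and $|t|\le5C_0/\kappa$. Hence, even after its affine coordinate is moved by $2\e$, it lies in
\[\LL_0=\{u\in\mathcal C:\ \kappa/4\le|s|\le4/\kappa,\ |t|\le6C_0/\kappa\}.\]

We subdivide a pair of level $n$ using the words of $W^\theta(\tau^{n+1}/|DS|)$ and $W^{\theta'}(\tau^{n+1}/|DS'|)$. Their sizes lie between $1$ and a constant $\ell$. By Lemma \ref{cut}, the resulting pieces have scale factors in $[2\kappa\tau^{n+1},\tau^{n+1}]$, and two pieces on the same side are at least $6\beta\tau^{n+1}$ apart. So the \emph{subpairs} have level $n+1$, and their sets $Z(\cdot,\cdot;3\beta\tau^{n+1})$ are pairwise disjoint.

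\emph{The set $\LL$.} Write $u\sim\hat u$ if the two points have the same affine coordinate and their corresponding sequences agree in the last $m$ letters. Choose $m$ so that, if $u\sim\hat u$ lie in $\LL_0$ and $|b|,|b'|\le\ell$, then the affine coordinates of $T_{b,b'}u$ and $T_{b,b'}\hat u$ differ by less than $\e$. Let $\mathcal N(v)$ be the open set of points whose sequences agree with those of $v$ in the last $m$ letters and whose affine coordinate is at distance less than $\e$ from that of $v$. Define
\[\LL_{j+1}=\{u\in\LL_j:\ \mathcal N(T_{b,b'}u)\subset\LL_j\text{ for some }b,b'\text{ with }1\le|b|,|b'|\le\ell\}.\]
These sets are compact and decreasing. If $u\in\LL:=\bigcap_j\LL_j$, one choice of $(b,b')$ works for infinitely many $j$, so $\mathcal N(T_{b,b'}u)\subset\LL$. Thus $\LL$ is recurrent.

Let $\mathcal O_j$ be the set of $u$ such that $\hat u\notin\LL_j$ for some $\hat u\sim u$. Then $\mathcal O_0\cap\LL_0=\emptyset$, and:
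\begin{enumerate}
\item[$(*)$] If $u\in\mathcal O_j\cap\LL_0$ and $1\le|b|,|b'|\le\ell$, one can move the affine coordinate of $T_{b,b'}u$ by less than $2\e$ to obtain a point of $\mathcal O_{j-1}$.
\end{enumerate}
Indeed, $\hat u\in\LL_i\setminus\LL_{i+1}$ for some $i<j$. So $\mathcal N(T_{b,b'}\hat u)$ contains a point outside $\LL_{j-1}$, and we use the affine coordinate of that point.

\emph{The diffeomorphism.} Choose $J$ such that none of the finitely many given configurations lies in $\LL_J$. For $0\le n\le J$ we construct a diffeomorphism $\varphi_n$ and a finite family of pairs $\nu=(P_\nu,P'_\nu)$ of level $n$, called \emph{nodes}. Writing $U_\nu=Z(P_\nu,P'_\nu;\beta\tau^n)$, we require:
\begin{enumerate}
\item[(a)] the configurations of the nodes lie in $\LL_0\cap\mathcal O_{J-n}$;
\item[(b)] the sets $U_\nu$ are disjoint, and $\varphi_n^{-1}$ is holomorphic on each of them;
\item[(c)] if $x\in E$, $y\in\varphi_n(E')$ and $|x-y|<\beta\tau^n$, then $x\in P_\nu$ and $y\in P'_\nu$ for some node $\nu$;
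\item[(d)] $\varphi_n$ is $(1+C\e)$-quasiconformal, with $C$ independent of $n$.
\end{enumerate}
For $n=0$, take $\varphi_0=\id$ and the close pairs $(S_i(K^{\theta_i}),S'_j(K'^{\theta'_j}))$.

Suppose that level $n<J$ is constructed, and put $r=\beta\tau^{n+1}$. Let $(P,P')$ be a close subpair of a node $\nu$. By $(*)$ there is $H\in\Aff(\C)$ such that the configuration of $(P,H(P'))$ lies in $\LL_0\cap\mathcal O_{J-n-1}$. It satisfies
\[|DH-1|\le C\e,\qquad|H^{\pm1}-\id|\le C\e r\quad\text{on the $3r$-neighbourhood of }P.\]
The pairs $(P,H(P'))$ are the nodes of level $n+1$, so (a) holds.

For each of them choose a smooth function $\chi$ with values in $[0,1]$ and $|D\chi|\le C/r$, equal to $1$ on $Z(P,P';2r)$ and compactly supported in $Z(P,P';3r)\subset U_\nu$. All these supports are disjoint. Set
\[\psi=\id+\sum\chi\cdot(H-\id),\qquad\varphi_{n+1}=\psi\circ\varphi_n .\]
Then $\|D\psi-\id\|\le C\e$ and $|\psi-\id|\le C\e r<r$, so $\psi$ is a diffeomorphism.

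The map $\psi$ is supported in $\bigcup U_\nu$, where $\varphi_n^{-1}$ is holomorphic. So at each point at most one of the two factors of $\varphi_{n+1}$ fails to be conformal. Dilatations do not accumulate, and (d) follows.

For small $\e$ we have $Z(P,H(P');r)\subset H(Z(P,P';2r))=\psi(Z(P,P';2r))$. Hence the new sets $U$ are disjoint. On each of them $\psi^{-1}=H^{-1}$, with values in $U_\nu$. This proves (b).

For (c), let $x\in E$ and $y\in\varphi_n(E')$ satisfy $|x-\psi(y)|<r$. Then $|x-y|<2r\le\beta\tau^n$. By induction $x\in P$ and $y\in P'$ for a subpair $(P,P')$ of a node. Since $y\in Z(P,P';2r)$, this subpair is close and $\psi(y)=H(y)\in H(P')$.

By (a) there are no nodes of level $J$. By (c), $\varphi=\varphi_J$ separates the sets. Finally $|\varphi-\id|\le\sum_nC\e\tau^{n+1}\le C\e$.
\end{proof}

\subsection{The equivalence.}
We need one more lemma, which makes an almost conformal map affine on small pieces. If $\Phi$ is a $C^1$ map near $K^\theta$, put
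\[x_a=F^\theta_a(0),\qquad A_a(z)=\Phi(x_a)+\partial\Phi(x_a)(z-x_a).\]

\begin{lemma}\label{straight}
Let $\e>0$ be small, and let $\Phi$ be a $C^1$ embedding of a neighbourhood of $K^\theta$ with $|\bar\partial\Phi|\le\e|\partial\Phi|$ on $K^\theta$. For every small enough $r$ there is a diffeomorphism $\psi$ of $\C$, as smooth as $\Phi$ and supported within distance $r$ of $K^\theta$, such that
\[\|D\psi-\id\|\le C\e,\qquad|\psi-\id|\le C\e r,\]
and $\Phi\circ\psi=A_a$ near $K^\theta_a$ for every $a\in W^\theta(r)$. Here $C$ depends only on $C_0$.
\end{lemma}

\begin{proof}
The map $\Phi^{-1}A_a$ fixes $x_a$. For small $r$, its derivative on $D(x_a,2C_0r)$ is within $2\e$ of the identity. Take smooth cutoffs $\chi_a$, equal to $1$ near $K^\theta_a$, supported in its $r/(3C_0)$-neighbourhood, and with $|D\chi_a|\le C/r$. Their supports are disjoint, and $\psi=\id+\sum\chi_a\cdot(\Phi^{-1}A_a-\id)$ works.
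\end{proof}

We can now make precise the second part of Theorem A. Fix $\theta$ ending with the letter on which $h$ is defined. Put $\Phi=h\circ(k^\theta)^{-1}$ and $S_a=A_a\circ F^\theta_a$, and do the same for $h'$. A \emph{limit of renormalizations} of $(h,h')$ is a limit in $\mathcal C$ of points $u_{a,a'}=(\theta a,\theta'a',S_a^{-1}S'_{a'})$ with $|a|,|a'|\to\infty$. Since $D\Phi$ is continuous, and conformal on $K^\theta$,
\begin{equation}\label{asym}
\sup_{K^{\theta a}}|S_a^{-1}\Phi F^\theta_a-\id|\to0\quad\text{as }|a|\to\infty .
\end{equation}

\begin{proof}[Proof of Theorem A]
(1) Let $u=(\theta,\theta',B)$ lie in a recurrent compact set, and take $\e$ from Proposition \ref{direct}. Let $\varphi,\varphi'$ be as in the definition of quasiconformal stability, with $\delta$ small. By Lemma \ref{sources}(1), the maps $\varphi$ and $\varphi'\circ B$ have $\e$-frames. For the words of size zero we may use $\id$ and $B$. So Proposition \ref{direct} applies.

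Conversely, suppose that $u$ lies in no recurrent compact set. Apply Proposition \ref{sep} to $E=K^\theta$ and $E'=B(K'^{\theta'})$, with $\rho$ and $\kappa$ depending only on $u$. For every small $\e$ we obtain a separating map $\varphi$. Apply Lemma \ref{straight} to $\varphi\circ B$ near $K'^{\theta'}$, with $C\e$ in place of $\e$. For small $r$, the map $\varphi B\psi B^{-1}$ still separates the sets and is affine near each point of $E'$. Its dilatation is $1+O(\e)$, and it is $O(\e)$-close to the identity.

(2) Suppose that a limit $v$ of renormalizations lies in a recurrent compact set $\LL$, and take $T_{b,b'}v\in\inte\LL$. By \eqref{asym} and Lemma \ref{frame}, this point is also a limit of renormalizations. So $u_{a,a'}\in\LL$ for arbitrarily long words $a,a'$.

Take $\e$ from Proposition \ref{direct}. Fix such $a,a'$ so long that the error in \eqref{asym} is at most $\e/2$ for all their extensions. If $\varphi$ has small dilatation, Lemma \ref{sources}(1), applied to the maps $S_{ab}$, gives an $\e$-frame for $\varphi\Phi F^\theta_a$ on $K^{\theta a}$. If $\varphi$ also moves the points of $\Phi(K^\theta)$ very little, we may keep $S_a$ for the word of size zero. The same holds for $\varphi'$, and Proposition \ref{direct} gives an intersection.

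Conversely, suppose that no limit of renormalizations lies in a recurrent compact set. Given $\e$, take $r$ small and $\psi$ from Lemma \ref{straight}. The map $\Phi\psi\Phi^{-1}$, extended by the identity, is $(1+O(\e))$-quasiconformal and moves points by $O(r)$. It sends $\Phi(K^\theta)$ onto
\[E=\bigcup_{a\in W^\theta(r)}S_a(K^{\theta a}).\]
Define $E'$ in the same way. Since $\Phi$ and $\Phi'$ are bi-Lipschitz on the Cantor sets, these unions satisfy the size and distance conditions of Proposition \ref{sep}. Here $\rho$ is a fixed multiple of $r$, and $\kappa$ is independent of $\e$ and $r$. Let $\LL$ be the set given there. For small $r$, no $u_{a,a'}$ with $a\in W^\theta(r)$ and $a'\in W^{\theta'}(r)$ lies in $\LL$, since otherwise a limit of renormalizations would. So the proposition separates $E$ from $E'$. As $\e$ is arbitrary, the intersection is not quasiconformally stable.
\end{proof}

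\section{Constructing a stable intersection with no recurrent compact set.}

The example combines two mechanisms. First, both Cantor sets are built on the same lattice. This forces any recurrent compact set to contain a position in which the sets look like two cones touching at their vertices. Second, the cones touch only at their vertices along a whole circular arc of relative scales, and at the end of the arc they can be pulled apart. A recurrent compact set has to follow the arc to its end. A smooth perturbation can only move the scale along a logarithmic spiral, which leaves the arc and makes the cones cross.

The constants are chosen in the order $c_0,\omega,t_*$, then $\eta,c,R$, then $M$, then $N$.

\subsection{Two cones.}
Let $\Gamma$ be the closed semicircle in the upper half-plane with endpoints $1$ and $-2$. Put
\[H=(-\infty,0]\cup\bigcup_{n\in\Z}2^n\Gamma,\qquad U=\{e^\sigma:|\sigma|\le1/10\}.\]
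The set $H$ is closed and nowhere dense, and $2H=H$. Given $c_0>0$, we say that $(s,t)$ is \emph{exposed at $n\in\Z$} if
\[s\in U,\qquad|t|\le2^n/100,\qquad\dist\bigl((2^n-t)/s,\,H\bigr)\ge c_02^n .\]

\begin{lemma}\label{exposed}
There are $c_0,\omega\in(0,1/100)$ such that:
\begin{enumerate}
\item every $(s,t)\in U\times\C^*$ is exposed at some $n$ with $2^n\le|t|/c_0$;
\item for every $\xi$ with $|\xi|=1$ there is $x\in(0,1/20]$ such that $(e^\sigma,t)$ is exposed at $n=-4$ whenever $|\sigma-x\xi|\le2\omega$ and $|t|\le\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The points $(1-2^{-n}t)/s$ are distinct, lie on a straight line, and converge to $1/s\notin(-\infty,0]$. Near $1/s$, the set $H$ is contained in finitely many circles. Hence $(2^n-t)/s\notin H$ for some $n$ with $2^n>100|t|$. These conditions are open in $(s,t)$ and invariant under $(t,n)\mapsto(2t,n+1)$. Compactness of $U\times\{1\le|t|\le2\}$ gives $c_0$.

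(2) Near $1$, the set $H$ lies in the circle $|z|^2+\operatorname{Re}z=2$. Suppose that $e^{-x\xi}$ lies on this circle for all small $x>0$. Differentiating at $x=0$ gives $\operatorname{Re}\xi=0$, and then the equation reads $\cos x=1$, which is false. So $e^{-x\xi}\notin H$ for some $x\in(0,1/20]$. This condition is open in $\xi$. By compactness of the unit circle, (2) holds for small $\omega$ after decreasing $c_0$.
\end{proof}

Put $t_*=c_0/16$. For $0<\eta\le c_0/10$ define the discs $D_n=D(2^n,\eta2^{n-1})$ and the open sets
\[V=\bigcup_{n\in\Z}D_n,\qquad V'=\{z:\dist(z,H)>\eta|z|\}.\]
Both are invariant under multiplication by $2$. These are our cones.

\begin{lemma}\label{cones}\leavevmode
\begin{enumerate}
\item $\ov V\cap\gamma^{-1}\ov{V'}=\{0\}$ for every $\gamma\in\Gamma$.
\item $\ov V\cap(-\tfrac12\ov{V'}-t)=\emptyset$ for every real $t>0$.
\item If $(s,t)$ is exposed at $n$, then $D_n\subset V\cap(sV'+t)$. For $z\in D_n$, both $|z|$ and $|(z-t)/s|$ lie between $0.85\cdot2^n$ and $1.15\cdot2^n$.
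\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $z\in\ov{D_n}$, then $|\gamma z-2^n\gamma|<\eta|\gamma z|$ and $2^n\gamma\in H$. So $\gamma z\notin\ov{V'}$.

(2) The set $\ov V$ lies in the convex sector $\operatorname{Re}z\ge0$, $|\operatorname{Im}z|\le\eta|z|/2$. For $z\in\ov V$, the point $w=-2(z+t)$ is therefore non-zero and within $\eta|w|/2$ of the negative real axis. So $w\notin\ov{V'}$.

(3) The bounds on moduli follow from $s\in U$ and $|t|\le2^n/100$. The point $w=(z-t)/s$ is within $\eta2^n$ of $(2^n-t)/s$, so $\dist(w,H)\ge9\eta2^n>\eta|w|$.
\end{proof}

\subsection{Two periodic patterns.}
Let $\Lambda=\Z[i]$, and let $Q$ be the closed unit square centered at $0$ with sides parallel to the axes. Fix an open triangle $\Delta$ of diameter less than $1/10$ whose closure lies in $\inte Q\setminus\ov{D(0,1/4)}$. Define the open sets
\[A=\Delta\cup\bigl(V\cap D(0,1/8)\bigr),\qquad A'=\{z\in V'\cap Q:\dist(z,\Delta\cup\partial Q)>\eta\}.\]
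Their closures lie in $\inte Q$ and meet only at $0$. Inside $D(0,1/8)$ they coincide with $V$ and $V'$. We say that $(s,t)$ is \emph{$c$-overlapping} if $A\cap(sA'+t)$ contains a disc of radius $c\min(1,|s|)$.

\begin{lemma}\label{pattern}
One can choose $\eta,c,R>0$ so that $A$ and $A'$ each contain a disc of radius $2c$, and the following holds. For every $B(z)=sz+t$ in $\Aff(\C)$, every disc of radius $R\max(1,|s|)$ contains cells $d+Q$ and $B(d'+Q)$, with $d,d'\in\Lambda$, such that $t_1=B(d')-d$ satisfies one of these conditions:
\begin{enumerate}
\item $(s,t_1)$ is $2c$-overlapping;
\item $|\log s|<\omega/2$ and $|t_1|<t_*/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\eta$ decreases to $0$, the set $A'$ increases to $\inte Q\setminus(H\cup\ov\Delta)$. In particular it contains a fixed disc $D'$ for all small $\eta$. If $|s|$ is small, each triangle $d+\Delta$ contains a whole cell $B(d'+Q)$. If $|s|$ is large, each disc $B(d'+D')$ contains a whole cell $d+Q$. In both cases (1) holds.

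It remains to treat $s$ in a compact annulus independent of $\eta$. After relabelling both lattices, we may assume that the given disc has its center in $Q$ and that $t\in sQ$. So $(s,t)$ ranges over a compact set. On the open subset where $|\log s|<\omega/2$ and $|t|<t_*/2$, condition (2) holds with $d=d'=0$. We claim that at every other point
\[(\Delta+\Lambda)\cap B(A'+\Lambda)\ne\emptyset\quad\text{for small }\eta .\]
For fixed $\eta,d,d'$, the condition $(d+\Delta)\cap B(d'+A')\ne\emptyset$ is open in $(s,t)$. So the claim and compactness give $\eta$, $c$ and $R$.

Suppose that the claim fails. Since $H\cup\partial Q$ is nowhere dense, the open set $B^{-1}(\Delta+\Lambda)$ is then contained in $\ov\Delta+\Lambda$. Each of its triangles lies in a single translate of $\ov\Delta$, so $|s|\ge1$. Taking differences, every element of the group $s^{-1}\Lambda$ is within $1/10$ of $\Lambda$. This forces $s^{-1}\Lambda\subset\Lambda$, since otherwise a multiple of some element would be farther from $\Lambda$. Hence $s\in\{\pm1,\pm i\}$, and $B^{-1}(\ov\Delta)$ equals a translate of $\ov\Delta$ by an element of $\Lambda$. No triangle is a translate of its rotation by $\pi$ or $\pm\pi/2$. So $s=1$ and $t\in\Lambda\cap Q=\{0\}$, a point that we had excluded.
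\end{proof}

\subsection{The Cantor sets.}
Fix $M$ of the form $3\cdot2^k$ with $M\ge\max(20,4R/\eta)$. Let $N$ be a power of $2$, large compared with all previous constants. For $W\subset\C$ put
\[\mathcal D(W)=\{d\in\Lambda:\ (d+Q)/N\subset W,\ \dist(d,N\Lambda)>M+1\}.\]
Let $X$ and $Y$ be the non-empty compact sets determined by
\begin{equation}\label{XY}
Y=\frac XN\ \cup\bigcup_{d\in\mathcal D(A)}\frac{d+Y}N,\qquad
X=\frac XN\ \cup\bigcup_{d\in\mathcal D(V\cap D(0,M))}\frac{d+Y}N .
\end{equation}
Define $X'$ and $Y'$ in the same way from $A'$ and $V'$.

These sets fit the definition in Section 2. Give $X$ the domain $\ov{D(0,M)}$. Give $Y$ a closed square domain contained in $\inte Q$ whose interior contains $\ov A\cup\ov{A'}$. In each equation of \eqref{XY}, the maps send the domains onto disjoint subsets of the interior of the corresponding domain. Translate the domain of $X$ by $3M$, take these subsets as the pieces $G(a)$, and let $g$ be the affine map of each piece onto the domain it came from. All four transitions between the types $X$ and $Y$ occur, so the subshift is mixing. This defines $K=Y\cup(X+3M)$, and likewise $K'$.

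A \emph{piece of level $n$} of $X$ or $Y$ has the form $N^{-n}(d+X)$ or $N^{-n}(d+Y)$ with $d\in\Lambda$. We call $X$ or $Y$ its \emph{type} and $N^{-n}d$ its \emph{center}. Each piece contains its center, and has a \emph{central subpiece} of type $X$ with the same center. For $n\ge1$,
\begin{equation}\label{types}
d\in N\Lambda\ \text{ for type }X,\qquad\dist(d,N\Lambda)>M+1\ \text{ for type }Y .
\end{equation}
We use the same names for the types in $K'$. By construction $X\subset\ov V$, $X'\subset\ov{V'}$, $Y\subset\ov A$ and $Y'\subset\ov{A'}$. Therefore
\begin{equation}\label{touch}
X\cap X'=Y\cap Y'=\{0\}.
\end{equation}
We take the centers as base points. Then $k^\theta(z)=z-c_{\theta_0}$ and $DF^\theta_a=N^{-|a|}$. The set $K^\theta$ is $X/N$ or $Y/N$, according to the type of $\theta_0$.

\subsection{There is no recurrent compact set.}

\begin{proof}[Proof of Theorem B(2)]
Suppose that $\LL$ is a non-empty recurrent compact set. By Lemma \ref{basic}(2), $\inte\LL$ contains a point $u$ with $s\in N^\Z$. By openness we may also assume that $t\in N^{-m}\Lambda$ for some $m$. Lemma \ref{basic}(1) gives renormalizations of $u$ in $\inte\LL$ whose pieces shrink to a common point $x$.

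For large $n$, both sets determined by $u$ are partitioned into pieces with scale factor $N^{-n}$ and centers $N^{-n}d$, where $d\in\Lambda$ satisfies \eqref{types}. Let $d$ and $d'$ correspond to the two pieces containing $x$. If their types were different we would have $|d-d'|<M+1$, contradicting \eqref{types}. If both have type $Y$, then $d=d'$ because $Y,Y'\subset\inte Q$. If both have type $X$, then $d=d'$ because $2M<N$. By \eqref{touch}, $x$ is the center of both pieces. So all smaller pieces containing $x$ have type $X$ and center $x$.

Let $\Gamma_0$ be the set of $\gamma\in\Gamma$ for which $\LL$ contains a point
\begin{equation}\label{form}
(\theta,\theta',\,z\mapsto N^k\gamma^{-1}z),\qquad k\in\Z,\quad\theta_0,\theta'_0\text{ of type }X .
\end{equation}
We have just shown that $1\in\Gamma_0$, and $\Gamma_0$ is closed because $\LL$ is compact.

By Lemma \ref{cones}(1), the two sets determined by \eqref{form} meet only at $0$. So the renormalizations given by Lemma \ref{basic}(1) follow the central pieces. Hence $\inte\LL$ contains a point of the form \eqref{form} with the same $\gamma$. This shows that $\Gamma_0$ is open in $\Gamma$, and so $\Gamma_0=\Gamma$.

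Taking $\gamma=-2$, we find that $\LL$ contains $(\theta,\theta',\,z\mapsto-N^kz/2-t)$ for small $t>0$, with $\theta_0,\theta_0'$ of type $X$. The two sets it determines are disjoint by Lemma \ref{cones}(2). This contradicts Lemma \ref{basic}(1).
\end{proof}

\subsection{The intersection is stable.}

\begin{proof}[Proof of Theorem B(1)]
Choose $\theta,\theta'$ ending with letters of type $Y$, and $t$ such that $(1,t)$ is $2c$-overlapping. We prove that the translations $h=k^\theta$ and $h'=k^{\theta'}+t/N$ have stable intersections. Fix $\alpha>0$, perturb the Cantor sets and the configurations, and let $\varphi,\varphi'$ and their frames be as in Lemma \ref{sources}(2). We must show that the images of $\varphi$ and $\varphi'$ meet. Below, $N$ is fixed and $o(1)$ denotes a quantity that tends to zero with the size of the perturbation, uniformly in the pieces.

For the piece $P$ given by a word $a$, put $S_P(z)=S_a(z/N)$. Then $S_P(0)$ is the image under $\varphi$ of the center of $P$. The \emph{position} $(s,t)$ of a pair of pieces $(P,P')$ is defined by $S_P^{-1}S'_{P'}(z)=sz+t$. If $Z,Z'$ are the types of $P,P'$, we call $Z$ and $sZ'+t$ the \emph{model} of the pair. Suppose that $(s,t)$ lies in a fixed compact subset of $\C^*\times\C$. By Lemma \ref{frame}, the position of a pair of subpieces at most two levels deeper then differs by $o(1)$ from their relative position in the model.

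Call a pair of pieces of type $Y$ \emph{good} if its position is of one of two kinds:
\begin{itemize}
\item \emph{overlapping}: $(s,t)$ is $c$-overlapping and $\frac12N^{-1/2}\le|s|\le2N^{1/2}$;
\item \emph{central}: $|\log s|\le\omega$ and $|t|\le t_*$.
\end{itemize}
The initial pair is good, and good positions lie in a compact subset of $\C^*\times\C$. We shall prove:
\begin{quote}
Every good pair either satisfies $S_P(0)=S'_{P'}(0)$ or contains a different good pair.
\end{quote}
The first alternative gives an intersection point. An infinite nested sequence of good pairs gives one as in the last paragraph of the proof of Proposition \ref{direct}. So this statement suffices.

Say that a disc is \emph{filled at level $j$} by $Z$ if, for every cell $N^{-j}(d+Q)$ contained in the disc, $N^{-j}(d+Y)$ is a piece of $Z$. We use the same term for $sZ'+t$, with the cells transported by $z\mapsto sz+t$. Lemma \ref{pattern} leaves room for errors of size $o(1)$, and so it gives:
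\begin{enumerate}
\item[$(\dagger)$] Suppose that $N^{-1/2}\le|s|\le N^{1/2}$ and $j\in\{1,2\}$. If a disc of radius $R\max(1,|s|)N^{-j}$ is filled at level $j$ by both sets of the model, then the pair contains a good pair $j$ levels deeper.
\end{enumerate}
Call the discs $D(p,(M+2)/N)$, $p\in\Lambda$, \emph{holes}. A disc that avoids the holes is filled at level $1$ by $Y$ if it lies in $A$, and by $X$ if it lies in $V\cap D(0,M)$. The same holds with primes. We also note that a disc of radius $\rho$ contains a disc of radius $\rho/10$ avoiding any two given sets of diameter less than $\rho/2$.

\emph{Case 1: the pair is overlapping and $N^{-1/2}\le|s|\le N^{1/2}$.} The set $A\cap(sA'+t)$ contains a disc of radius
\[c\min(1,|s|)\ge cN^{-1/2}\max(1,|s|).\]
Only the holes centered at $0$ and $t$ can meet it, and their radii are at most $(M+2)\max(1,|s|)/N$. Since $N$ is large, a subdisc satisfies $(\dagger)$ with $j=1$.

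\emph{Case 2: the pair is overlapping and $|s|\notin[N^{-1/2},N^{1/2}]$.} Suppose that $|s|>N^{1/2}$. The set $A\cap(sA'+t)$ contains a disc of radius $c$. The cells of level $1$ of $sY'+t$ have side $|s|/N\le2N^{-1/2}$, and its holes have radius at most $2(M+2)N^{-1/2}$. So this disc contains a cell carrying a piece of type $Y$. Let $P'_1$ be the corresponding subpiece of $P'$. The whole cell lies in $A$, and $A'$ contains a disc of radius $2c$. Thus, in the model, $(P,P'_1)$ is $2c$-overlapping, with a scale of modulus in $(N^{-1/2},2N^{-1/2}]$. Hence $(P,P'_1)$ is good. If $|s|<N^{-1/2}$, exchange the roles of the two sets.

\emph{Case 3: the pair is central.} We may assume that $t\ne0$. Let $P_0=P$, let $P_{j+1}$ be the central subpiece of $P_j$, and define $P'_j$ likewise. Let $(s_j,t_j)$ be the position of $(P_j,P'_j)$. The points $S_{P_j}(0)$ and $S'_{P'_j}(0)$ do not depend on $j$.

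For $j\ge2$, the word of $P_j$ ends with the letter $e$ of the central piece of $X$. The perturbed base point of $e$ is fixed by the inverse branch $\ti f_{(e,e)}$. Let $\lambda=1/N+o(1)$ be its multiplier. By (G2) and the normalization in (G1), $D\ti F^\vartheta_{(e,e)}=\lambda$ for every $\vartheta\in\Sigma^-$ ending with $e$. Hence
\[DS_{P_{j+1}}=\lambda\,DS_{P_j}\quad\text{for all }j\ge2,\]
with no error term. For $j=0,1$ the ratio is $1/N+o(1)$. Define $\lambda'$ in the same way and put $\zeta=\log(\lambda'/\lambda)=o(1)$. For a small perturbation we obtain $|\zeta|\le\omega/2$ and, for all $j\geq 0$,
\begin{equation}\label{drift}
s_j=e^{\sigma_j},\qquad|\sigma_j-j\zeta|\le\tfrac32\omega,\qquad N/2\le|t_{j+1}/t_j|\le2N .
\end{equation}

We claim that some $(s_j,t_j)$ is exposed at an integer $n$ with $M/N^2<2^n\le1/16$. Let $j_1$ be the largest index with $|t_{j_1}|\le t_*$, so that $|t_{j_1}|>t_*/(2N)$. If $|\sigma_{j_1}|\le1/10$, Lemma \ref{exposed}(1) shows that $(s_{j_1},t_{j_1})$ is exposed at some $n$ with
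\[M/N^2<50t_*/N<2^n\le t_*/c_0=1/16 .\]
Otherwise \eqref{drift} gives $j_1|\zeta|>1/20+|\zeta|$, and in particular $\zeta\ne0$. Take $x$ from Lemma \ref{exposed}(2) for $\xi=\zeta/|\zeta|$, and put $j=\lceil x/|\zeta|\rceil<j_1$. Then $|\sigma_j-x\xi|\le2\omega$ and $|t_j|\le2t_*/N\le\omega$. So $(s_j,t_j)$ is exposed at $n=-4$. This proves the claim.

It remains to check $(\dagger)$ for the pair $(P_j,P'_j)$, whose position we now call $(s,t)$. We first show that, if $(s,t)$ is exposed at $n$ and $M/N<2^n<M$, then $D_n$ contains a disc of radius $2R/N$ filled at level $1$ by both $X$ and $sX'+t$.

Since $M=3\cdot2^k$, we have $4M/(3N)\le2^n\le2M/3$. By Lemma \ref{cones}(3), the disc $D_n$ lies in $V$, the disc $(D_n-t)/s$ lies in $V'$, and both lie in the annulus $1.1M/N<|z|<M$. As $M\ge20$, they miss the hole at $0$.
\begin{itemize}
\item If $2^n\le1/4$, they miss all other holes as well, and $D_n$ has radius at least $\eta M/(2N)\ge2R/N$.
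\item If $2^n\ge1/2$, then $D_n$ contains a disc of radius $\eta/4$, which meets at most one hole of each set. Since $N$ is large, a subdisc of radius $\eta/40\ge2R/N$ avoids both.
\end{itemize}
This proves the assertion. When $2^n\le1/16$ it also holds for $Y$ and $sY'+t$, because both discs then lie in $D(0,1/8)$, where $A,A'$ coincide with $V,V'$.

Thus $(\dagger)$ applies at level $1$ if $M/N<2^n\le1/16$. If $M/N^2<2^n<M/N$, consider the central subpieces $X/N$ and $sX'/N+t$ of the model. The pair $(s,Nt)$ is exposed at $n+\log_2N$, so the assertion, rescaled by $1/N$, gives $(\dagger)$ at level $2$. Equality $2^n=M/N$ is impossible. This finishes Case 3 and the proof.
\end{proof}

\section{Recurrent compact sets for Buzzard's example.}

Let $P=\{x+iy:x,y\in\{-1,0,1\}\}$ and $0<r<1/3$. Buzzard's Cantor set is
\[K=\Bigl\{\sum_{n\ge0}a_nr^n:\ a_n\in P\Bigr\}.\]
With base points $c_a=a$ we have $K^\theta=rK$ and $F^\theta_{(a,b)}(z)=r(z+b)$ for every $\theta$; see \cite[Section 4]{AM}. So the sequences $\theta,\theta'$ play no role. We describe a configuration by a triple $(p,q,t)$, up to a common complex factor, standing for the sets $pK$ and $qK+t$. A renormalization of total size one multiplies one of the generators $p,q$ by $r$, and adds to $t$ any chosen element of $pP$ or $qP$, respectively. We call this \emph{refining} that generator. The rule is symmetric in $p$ and $q$.

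Put $\square=\{z:|\operatorname{Re}z|,|\operatorname{Im}z|\le1\}$ and $\|w\|=|\operatorname{Re}w|+|\operatorname{Im}w|$. We have
\[w\square\subset\|w\|\square,\qquad|w|\le\|w\|\le\sqrt2|w|,\qquad(1+b)\square=P+b\square\ \text{ for }b\ge\tfrac12 .\]

\begin{lemma}\label{pin}
If $3/2\le\|v\|<3$, then $\inte(2\square)\subset vP+\inte(\tfrac32\square)$.
\end{lemma}

\begin{proof}
By the symmetries of the square we may take $v=x+iy$ with $x\ge y\ge0$. Points of $\inte(\frac32\square)$ are covered using $0\in P$. By rotation it remains to cover the rectangle $[\frac32,2)\times(-2,2)$. For this it suffices to find points of $vP$ with real parts in $[\frac12,3)$ whose imaginary parts, listed in increasing order, start in $(-3,-\frac12]$, end in $[\frac12,3)$, and have consecutive differences less than $3$.

If $y\ge\frac12$, use $(y,-x)$ and $(x,y)$. If $y<\frac12$, then $x-y>\frac12$, and we use $(x+y,y-x)$, $(x,y)$ and $(x-y,x+y)$.
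\end{proof}

\begin{proof}[Proof of Theorem C]
Let $1/4<r<1/3$. Define
\[L_1=\{(p,q,t):\ t\in\tfrac32q\square,\ |q/p|\ge1,\ \|q/p\|\le6\},\]
and let $L_2$ be the same set with $p$ and $q$ exchanged. The set $\LL=\Sigma^-\times\Sigma^-\times(L_1\cup L_2)$ is compact and contains $[\id,\id]$, which corresponds to $(1,1,0)$. By symmetry it is enough to send each point of $L_1$ into the interior of $L_1$ or $L_2$.

Put $w=q/p$ and $v=p/(rq)=1/(rw)$. First refine $q$ so that $t\in\frac12q\square$. The generators are now $p$ and $rq$. There are three cases.
\begin{enumerate}
\item $\|w\|<3$. Then $t\in\inte(\frac32p\square)$, $|v|>1$ and $\|v\|\le\sqrt2/r<6$. We are in $\inte L_2$.

\item $\|v\|<6r$. Since $1/(2r)>3/2$, we can refine the second generator again to obtain $t\in(\frac12-r)q\square$. As $(\frac12-r)\|w\|<\frac32$, this gives $t\in\inte(\frac32p\square)$. The ratio of the generators is now $p/(r^2q)=v/r$. It satisfies $\|v/r\|<6$ and $|v/r|=1/(r^2|w|)>1$. We are in $\inte L_2$.

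\item $\|w\|\ge3$ and $\|v\|\ge6r>3/2$. From $\|v\|\,\|w\|\le2/r<8$ we get $\|v\|<3$ and $\|w\|<6$, and also $|w|>1$. Since $1/(2r)<2$, we have $t/(rq)\in\inte(2\square)$. By Lemma \ref{pin} we can refine $p$ to obtain $t\in\inte(\frac32rq\square)$. The generators $rp,rq$ again have ratio $w$. We are in $\inte L_1$.
\end{enumerate}
Hence $\LL$ is recurrent.

Now let $r<1/5$, and suppose that there is a non-empty recurrent compact set. By Lemma \ref{basic}, some set $rK-r^kK$ with $k\in\Z$ has non-empty interior. Since $rK\subset K$, so does $K-K$. But $K-K$ is covered by $25^n$ sets of diameter $O(r^n)$, so it has zero area, a contradiction. If there were a non-empty recurrent compact set for $r=1/5$, it would remain recurrent for nearby $r$, by compactness and the continuity of the operators in $r$. So this value is excluded too.

Finally, $(3-3\delta)/(3-\delta)$ is larger than $3/4$ exactly when $\delta<1/3$, and is at most $3/5$ exactly when $\delta\ge1/2$.
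\end{proof}

\begin{thebibliography}{99}

\bibitem{Ah} L. V. Ahlfors, \emph{Lectures on Quasiconformal Mappings}, 2nd ed., American Mathematical Society, 2006.

\bibitem{AM} H. Araújo and C. G. Moreira, \emph{Stable intersections of conformal Cantor sets}, arXiv:1910.03715. Numbering refers to the version of October 2019.

\bibitem{AMZ} H. Araújo, C. G. Moreira and A. Zamudio Espinosa, \emph{Stable intersections of regular conformal Cantor sets with large Hausdorff dimensions}, arXiv:2102.07283.

\bibitem{Bi} S. Biebler, \emph{A complex gap lemma}, arXiv:1810.02544.

\bibitem{Bu} G. T. Buzzard, \emph{Infinitely many periodic attractors for holomorphic maps of 2 variables}, Ann. of Math. 145 (1997), 389--417.

\bibitem{M1} C. G. Moreira, \emph{Stable intersections of Cantor sets and homoclinic bifurcations}, Ann. Inst. H. Poincaré Anal. Non Linéaire 13 (1996), 741--781.

\bibitem{M2} C. G. Moreira, \emph{There are no $C^1$-stable intersections of regular Cantor sets}, Acta Math. 206 (2011), 311--323.

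\bibitem{MY} C. G. Moreira and J.-C. Yoccoz, \emph{Stable intersections of regular Cantor sets with large Hausdorff dimensions}, Ann. of Math. 154 (2001), 45--96.

\bibitem{NZ} M. Nassiri and M. Zareh Bidaki, \emph{Cantor sets in higher dimension I: Criterion for stable intersections}, arXiv:2502.02906.

\bibitem{N} S. Newhouse, \emph{The abundance of wild hyperbolic sets and nonsmooth stable sets for diffeomorphisms}, Publ. Math. IHÉS 50 (1979), 101--151.

\bibitem{PS} Y. Peres and P. Shmerkin, \emph{Resonance between Cantor sets}, arXiv:0705.2628.

\bibitem{TV} P. Tukia and J. Väisälä, \emph{Extension of embeddings close to isometries or similarities}, Ann. Acad. Sci. Fenn. Ser. A I Math. 9 (1984), 153--175.

\bibitem{Y} A. Yavicoli, \emph{Thickness and a gap lemma in $\mathbb R^d$}, arXiv:2204.08428.

\end{thebibliography}

\end{document}
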